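# Christoffel functions at reentrant corners and cusps, and on unions of balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prymak and Usoltseva computed, up to a constant factor, the Christoffel function of a piecewise $C^2$ planar domain whose angles lie in $(0,\pi)$. They left larger angles and cusps open. We compute it near every reentrant corner, every inward cusp, and every outward cusp satisfying a finite-order condition. This covers all domains bounded by disjoint Jordan curves made of finitely many regular analytic arcs. Two counterexamples show that the condition on outward cusps cannot be dropped. The reentrant case follows from a formula valid in every dimension for an arbitrary compact union of balls of a fixed radius. The estimates are uniform in the degree and the point, and hold in $L^p$ for all $0<p<\infty$.

## 1. Introduction

Fix $0<p<\infty$. For a compact set $D\subset\mathbb R^N$, a point $z\in D$ and $n\ge1$, let
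$$\lambda_n(D,z)=\inf\Big\{\int_D|P|^p:\ P\text{ a real polynomial},\ \deg P\le n,\ P(z)=1\Big\}.$$
For $p=2$ this is the Christoffel function. Put $\rho_n(t)=n^{-2}+n^{-1}\sqrt t$. The constants $c,C$, and those implied by $\lesssim$ and $\approx$, never depend on $n$, $z$ or the polynomial.

### 1.1. Previous results

The following results are for $p=2$.

Prymak and Usoltseva [8] considered piecewise $C^2$ planar domains with all corner angles in $(0,\pi)$. They proved that $\lambda_n(D,z)\approx n^{-1}\rho_n(\operatorname{dist}(z,\partial D))$ away from the corners, and that
$$\lambda_n(D,z)\approx\rho_n(d_+)\rho_n(d_-)\tag{1.1}$$
near a corner, where $d_\pm$ are the distances from $z$ to its two sides. They named angles larger than $\pi$ and cusps as open directions.

Prymak [7] later determined the pointwise order on all planar convex bodies. Dolbeault and Cohen [3] found the order of $\min_z\lambda_n(D,z)$ for smooth domains and certain cuspidal domains in $\mathbb R^N$. They also gave pointwise bounds for piecewise smooth domains, and observed that $1/\lambda_n$ does not concentrate at reentrant corners. These works use comparison with reference domains, a method of Kroó [5] and Ditzian–Prymak [2].

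To my knowledge, matching bounds uniform in $n$ and $z$ were not known near a reentrant corner or a cusp.

### 1.2. Unions of balls

For $\delta\ge0$ and $\gamma>0$ put
$$\Theta_n(\delta,\gamma)=\min\Big\{1,\ \sqrt{\delta/\gamma}+\frac1{n\gamma}\Big\},\qquad\Theta_n(\delta,0)=1.$$

**Theorem 1.** Let $N\ge2$, let $D\subset\mathbb R^N$ be compact, and let $z\in D$, $r>0$. Suppose that every point of $D$ within distance $2r$ of $z$ lies in a closed ball of radius $r$ contained in $D$. Then
$$\lambda_n(D,z)\approx n^{-N}H_n(z),\qquad H_n(z)=\inf_B\Theta_n\big(\operatorname{dist}(z,B),\operatorname{rad}B\big),$$
where $B$ ranges over the open balls of radius at most $r$ that are disjoint from $D$. The constants depend only on $N$, $p$, $r$ and an upper bound for $\operatorname{diam}D$.

The hypothesis holds at every point of the closed $r$-neighborhood of any compact set. For small $r$ it also holds on any finite union of compact $C^{1,1}$ domains, however their boundaries meet.

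### 1.3. Planar domains

A *piecewise $C^{1,1}$ domain* is a compact set $D\subset\mathbb R^2$, equal to the closure of its interior, whose boundary consists of finitely many disjoint Jordan curves, each made of finitely many regular $C^{1,1}$ arcs. A *vertex* is a junction of two arcs with interior angle $\alpha\in[0,2\pi]$, $\alpha\ne\pi$. Near any other point the boundary is $C^{1,1}$.

At a vertex $v$, take $v$ as the origin and direct the $x$-axis along the bisector of the smaller of the two angles. For a small $a\in(0,1]$, the two arcs are the graphs $\Gamma_-,\Gamma_+$ of functions $f,g\in C^{1,1}[0,a]$ with
$$f(0)=g(0)=0,\qquad w:=g-f>0\ \text{ on }(0,a].$$
Put $d_\pm=\operatorname{dist}(z,\Gamma_\pm)$ and $K=\{0\le x\le a,\ f(x)\le y\le g(x)\}$.

* If $0\le\alpha<\pi$, the vertex is *outward*. Then $K\subset D$, and $D$ coincides with $K$ near $v$.
* If $\pi<\alpha\le2\pi$, the vertex is *inward*. Then $D$ coincides near $v$ with the complement of the interior of $K$.

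Call an outward vertex *tame* if, for small $a$, there are a polynomial $\varphi$ and a constant $A\ge1$ such that $F=\varphi-f$ and $G=g-\varphi$ are nonnegative on $[0,a]$ and

* **(T1)** $F(s)/s\le AF(t)/t$ and $G(s)/s\le AG(t)/t$ for $0<s\le t\le a$;
* **(T2)** $w(2t)\le Aw(t)$ for $0<t\le a/2$;
* **(T3)** $t^2(|F''(t)|+|G''(t)|)\le Aw(t)$ almost everywhere.

The following vertices are tame.

1. Every corner with $0<\alpha<\pi$. Take $\varphi=0$.
2. Every cusp with $f,g\in C^k$ and $w(x)=cx^k+o(x^k)$, where $c>0$ and $k\ge2$. Take for $\varphi$ the Taylor polynomial of $(f+g)/2$ of degree $k$. Then $F,G\approx x^k$ and $F'',G''=O(x^{k-2})$. This includes all cusps between $C^2$ arcs with different curvatures at the tip, and all cusps between analytic arcs.
3. The cusps $0\le y\le x^\kappa$ and $|y|\le x^\kappa$ for real $\kappa\ge2$.

**Theorem 2.** Let $D$ be a piecewise $C^{1,1}$ domain. There is $r_0>0$ such that the following hold for all $n\ge1$ and $z\in D$, with constants depending only on $D$ and $p$.

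**(a)** If $z$ is at distance at least $r_0$ from all vertices, then
$$\lambda_n(D,z)\approx n^{-1}\rho_n(\operatorname{dist}(z,\partial D)).$$

**(b)** If $v$ is an inward vertex and $|z-v|<r_0$, then
$$\lambda_n(D,z)\approx\frac1{n^2}\cdot\frac{\sqrt{d_+d_-}+1/n}{d_++d_-+1/n}.$$

**(c)** If $v$ is a tame outward vertex and $|z-v|<r_0$, then
$$\lambda_n(D,z)\approx\frac1{n^2}\Big(\sqrt{d_+d_-}+\frac{w(\tau)}{n\sqrt\tau}\Big),\qquad\tau=\min\{a,\ |z-v|+n^{-2}\}.$$

For $0<\alpha<\pi$ we have $w(\tau)\approx\tau$ and $\max d_\pm\approx|z-v|$, so (c) reduces to (1.1). Thus Theorem 2 contains the theorem of [8], which our proof does not use. The main new statements are (b) and the case $\alpha=0$ of (c). Part (b) needs no assumption on the order of contact of the arcs.

At a boundary point $v$ itself, the theorem gives these orders.

| Interior angle | $0$, tame, $w\approx x^\kappa$ | $(0,\pi)$ | $\pi$ | $(\pi,2\pi]$ |
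|---|---|---|---|---|
| $\lambda_n(D,v)$ | $n^{-2-2\kappa}$ | $n^{-4}$ | $n^{-3}$ | $n^{-2}$ |

We do not determine $\lambda_n$ near outward cusps that are not tame. The next theorem shows that no local formula can cover all of them, and that $C^k$ cannot be replaced by $C^{k-1}$ in example 2.

**Theorem 3.**

**(a)** Let $v$ be an outward cusp of $D$ with $w(x)=O(x^k)$ for every $k$. Then there is a closed disc $\Delta$, disjoint from $D$, such that
$$\sup_n\frac{\lambda_n(D\cup\Delta,v)}{\lambda_n(D,v)}=\infty.$$

**(b)** Let $p=2$ and let $k\ge3$ be an integer. The piecewise $C^{k-1}$ domain
$$D_k=\{0\le x\le1,\ 0\le y-x^{k-1/2}\le x^k\}$$
has $w(x)=x^k$ at the origin, but $\lambda_n(D_k,0)=o(n^{-2-2k})$.

**Convention.** The right-hand sides in Theorems 1 and 2 are $\approx1$ for bounded $n$, and they change by a bounded factor when $n$ is multiplied by a constant. Also, $\lambda_n$ is nonincreasing in $n$ and at most the measure $|D|$. We may therefore assume that $n$ is large, and prove upper bounds with polynomials of degree $\lesssim n$.

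## 2. Preliminary lemmas

We use two classical facts about a univariate polynomial $Q$ of degree at most $n$. The first is Bernstein's growth estimate: for $\zeta\in\mathbb C$,
$$|Q(\zeta)|\le\big(\sqrt{|\zeta|}+\sqrt{1+|\zeta|}\big)^{2n}\max_{[0,1]}|Q|.\tag{2.1}$$
The factor is at most $e^{2n\sqrt{|\zeta|}}$, and also at most $(4+4|\zeta|)^n$. The second is the lower bound for the $L^p$ Christoffel function of an interval [6, §6.3]:
$$\rho_n(\min\{t,1-t\})\,|Q(t)|^p\lesssim\int_0^1|Q|^p,\qquad0\le t\le1.\tag{2.2}$$
We rescale these facts, and the next lemma, to other intervals of length $\approx1$ without comment.

The following needle polynomials are standard; compare [2, Lemma 6.1].

**Lemma 2.1.** Fix $s>0$. For $m\ge1$ and $t_0\in[0,1]$ there is a polynomial $S$ of degree $\lesssim m$ with $S(t_0)=1$ and
$$|S(t)|^p\lesssim\big(1+|t-t_0|/\rho_m(t_0)\big)^{-s},\qquad0\le t\le1.$$

*Proof.* Take an odd integer $M\in[m,3m]$ and let $T_M$ be the Chebyshev polynomial. With the right sign, the even polynomial $U_m(u)=\pm2T_M(u/2)/(Mu)$ satisfies
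$$U_m(0)=1,\qquad|U_m(u)|\le\min\{1,\ 2/(m|u|)\}\quad(|u|\le2).\tag{2.3}$$
Define the polynomial $S_0$ by $S_0(u^2)=U_m(u-\sqrt{t_0})^2+U_m(u+\sqrt{t_0})^2$. Then $S_0(t_0)\ge1$, and on $[0,1]$
$$0\le S_0(t)\lesssim\big(1+m|\sqrt t-\sqrt{t_0}|\big)^{-2}\le\big(1+|t-t_0|/\rho_m(t_0)\big)^{-1}.$$
Take a fixed large power of $S_0/S_0(t_0)$. ∎

Applying (2.2) to $QS$ gives, for $0\le t_0\le1/2$,
$$\rho_n(t_0)|Q(t_0)|^p\lesssim\int_0^1\frac{|Q(t)|^p\,dt}{1+|t-t_0|/\rho_n(t_0)}.\tag{2.4}$$

**Lemma 2.2 (an interval with a gap).** Fix $\eta>0$. For $\alpha\ge0$ and $\beta>0$, let $J=\{s\in[-\eta,\eta]:s\le\alpha\text{ or }s\ge\beta\}$. If $\deg Q\le n$, then
$$n^{-1}\Theta_n(\alpha,\beta)|Q(0)|^p\le C(\eta,p)\int_J|Q|^p.$$

*Proof.* We may assume $\eta=2$ and $n\ge4$. If $\beta\le\alpha$, apply (2.2) on $[-2,2]$. If $\beta\ge1/2$, apply it on $[-2,\min\{\alpha,1\}]$.

For the remaining case we first prove that
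$$\frac{\rho_n(t_0^2-\gamma^2)}{|t_0|}|Q(t_0)|^p\lesssim\int_{\gamma\le|t|\le1}|Q|^p\quad\text{if }\gamma\ge0,\ \ \max\{\gamma,\tfrac1n\}\le|t_0|\le\tfrac12.\tag{2.5}$$
Write $Q(t)=Q_0(t^2)+tQ_1(t^2)$. Put $u_0=t_0^2$, $b=\max\{\gamma^2,u_0/2\}$ and $\rho=\rho_n(u_0-b)$. Then $\rho\approx\rho_n(u_0-\gamma^2)$ and $\rho\le2u_0$. For $u\ge b$ and $j=0,1$,
$$(u/u_0)^{(jp-1)/2}\gtrsim u_0/u\gtrsim(1+|u-u_0|/\rho)^{-1}.$$
Since $2t^jQ_j(t^2)=Q(t)+(-1)^jQ(-t)$, inequality (2.4) on $[b,1]$ gives
$$\int_{\gamma\le|t|\le1}|Q|^p\gtrsim\int_b^1|Q_j(u)|^pu^{(jp-1)/2}du\gtrsim\frac\rho{|t_0|}\,|t_0^jQ_j(u_0)|^p.$$
Summing over $j$ proves (2.5).

Now let $\alpha<\beta<1/2$. Put $t_0=(\alpha+\beta)/2$ and $\gamma=(\beta-\alpha)/2$, and regard $Q$ as a polynomial in $t=t_0-s$. The point $s=0$ becomes $t_0$, and $J$ contains $\{\gamma\le|t|\le1\}$. If $t_0\ge1/n$, then (2.5) proves the lemma, because $t_0^2-\gamma^2=\alpha\beta$ and $t_0\le\beta$.

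If $t_0<1/n$, then $\gamma<1/n$, and we use (2.5) with $1/n$ in place of $\gamma$. As $\rho_n(t^2-n^{-2})\ge|t|/n$, we get
$$|Q(t)|\le M:=\Big(Cn\int_J|Q|^p\Big)^{1/p},\qquad1/n\le|t|\le1/2.$$
So $|Q_0|\le M$ and $|Q_1|\le nM$ on $[n^{-2},1/4]$. By (2.1) these bounds hold on $[0,n^{-2}]$ up to a constant. Hence $|Q(t_0)|\lesssim M$. ∎

**Lemma 2.3 (cut-off).** Let $z\in K\subset D$ and $\operatorname{dist}(z,D\setminus K)\ge c_0>0$. Suppose $P(z)=1$, $\deg P\le C_0n$ and $|P|\le e^{C_0n}$ on $D$. Then, with $C=C(c_0,C_0,p,D)$,
$$\lambda_{Cn}(D,z)\le\int_K|P|^p+|D|e^{-n}.$$

*Proof.* Multiply $P$ by $(1-|\cdot-z|^2/(\operatorname{diam}D)^2)^{\lceil bn\rceil}$ with a large constant $b$. This factor lies in $[0,1]$ on $D$ and is at most $e^{-cbn}$ on $D\setminus K$. ∎

## 3. Proof of Theorem 1

By dilation we may assume $r=1$. Write $x=(x',x_N)\in\mathbb R^{N-1}\times\mathbb R$.

### 3.1. Upper bound

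We use the annulus construction of [8, §4], keeping track of the inner radius. Let $L=\operatorname{diam}D+2$. Lemma 2.1 gives a polynomial $V$ of degree $\lesssim n$ with $V(0)=1$ and $|V(s)|^p\lesssim(1+n|s|)^{-N}$ on $[-L,L]$. The product $\prod_jV(x_j-z_j)$ shows that $\lambda_n(D,z)\lesssim n^{-N}$.

Let $B$ be an open ball of radius $\gamma\le1$ disjoint from $D$, and let $h=\operatorname{dist}(z,B)$. If $h\ge\gamma$, then $\Theta_n(h,\gamma)=1$ and the bound just proved suffices.

Otherwise choose coordinates in which $B$ is centered at $0$ and $z=(0,t)$, where $t=\gamma+h\le2$. Then $D\subset\{\gamma\le|x|\le L\}$. Put
$$P(x)=S\Big(\frac{|x|^2-\gamma^2}{L^2}\Big)\prod_{j<N}V(x_j),$$
where $S$ comes from Lemma 2.1 with $m=n$, $s=2$ and $t_0=(t^2-\gamma^2)/L^2$. Then $P(z)=1$. With $\rho=\rho_n(t^2-\gamma^2)$, we have on $D$
$$|P(x)|^p\lesssim\big(1+t\,\big||x|-t\big|/\rho\big)^{-2}(1+n|x'|)^{-N}.$$

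The integral of the last factor over any sphere $|x|=R$ is $\lesssim n^{1-N}$. Indeed, where $|x'|\le R/2$ the surface measure is comparable to $dx'$, and the rest of the sphere contributes $\lesssim R^{N-1}(1+nR)^{-N}$. Integrating in $R$ and using $t^2-\gamma^2\le3h\gamma$, we get
$$\int_D|P|^p\lesssim n^{1-N}\frac\rho t\lesssim n^{-N}\Big(\sqrt{h/\gamma}+\frac1{n\gamma}\Big).$$
This proves the upper bound.

### 3.2. Two balls

We will show that at most two balls inside $D$ account for the lower bound. For $\delta\le1/2$, possibly negative, and a unit vector $\nu$, let
$$E(\delta,\nu)=\{x:\delta+\langle\nu,x\rangle\ge|x|^2\}.$$
Then
$$E(\delta,\nu)\subset\{x:|x-(1-\delta)\nu|\le1\}\subset\{x:\delta+\langle\nu,x\rangle\ge0\}.\tag{3.1}$$
The first inclusion holds because $|x-(1-\delta)\nu|^2\le(2\delta-1)|x|^2+1-\delta^2$ on $E(\delta,\nu)$. The second is the Cauchy–Schwarz inequality.

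**Lemma 3.1.** Let $0\le\delta\le1/2$ and let $\nu_1$ be a unit vector. Then
$$\lambda_n(E(\delta,\nu_1),0)\gtrsim n^{-N}(\sqrt\delta+1/n).\tag{3.2}$$
If $\nu_2$ is a unit vector with $\varepsilon=|\nu_1-\nu_2|>0$, and $t>0$, then
$$\lambda_n\big(E(\delta,\nu_1)\cup E(-t\varepsilon^2,\nu_2),0\big)\gtrsim n^{-N}\min\Big\{\varepsilon,\ \sqrt{\delta/t}+\frac1{nt}\Big\}.\tag{3.3}$$
The constants depend only on $N$ and $p$.

*Proof.* Take $\nu_1=(0,\dots,0,-1)$ and consider the volume-preserving polynomial bijection $\Phi(x)=x+2|x'|^2\nu_1$. For $|x'|\le1/4$ we have $|\Phi(x)|^2\le2|x|^2$. Since $\langle\nu_1,\nu_2\rangle=1-\varepsilon^2/2$, it follows that
$$\langle\nu_1,\Phi(x)\rangle-|\Phi(x)|^2\ge-x_N-2x_N^2,\tag{3.4}$$
$$\langle\nu_2,\Phi(x)\rangle-|\Phi(x)|^2\ge\langle\nu_2,x\rangle-\varepsilon^2|x'|^2-2x_N^2.\tag{3.5}$$
By (3.4), $\Phi$ maps the cylinder $\{|x'|\le1/4,\ -1/2\le x_N\le\delta/2\}$ into $E(\delta,\nu_1)$. Apply (2.2) in each variable to $P\circ\Phi$, on an inscribed box of the same height. This gives (3.2).

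For (3.3), put $\omega=(\nu_2-\nu_1)/\varepsilon$. This unit vector satisfies $\omega_N=\langle\nu_2,\omega\rangle=\varepsilon/2$. Consider the points
$$x=\xi+s\omega,\qquad\xi\in\mathbb R^{N-1}\times\{0\},\qquad|\xi|,|s|\le\eta:=1/24.$$
The map $(\xi,s)\mapsto x$ has Jacobian $\varepsilon/2$. Since $x_N=\varepsilon s/2$, we have $\Phi(x)\in E(\delta,\nu_1)$ whenever $s\le\alpha:=\delta/\varepsilon$.

Next, $\langle\nu_2,\xi\rangle=\langle\nu_2-\nu_1,\xi\rangle\ge-\varepsilon|\xi|$. Using $\varepsilon\le2$, we also have
$$\varepsilon^2|x'|^2+2x_N^2\le\tfrac32\varepsilon^2(|\xi|+|s|)^2\le\tfrac14\varepsilon(|\xi|+|s|).$$
For $s\ge0$ the right side of (3.5) is therefore at least $\varepsilon(s-5|\xi|)/4$. So $\Phi(x)\in E(-t\varepsilon^2,\nu_2)$ whenever $s\ge\beta+5|\xi|$, where $\beta:=4t\varepsilon$.

We have $\Theta_n(\alpha,\beta)=\Theta_n(\alpha,\max\{\beta,1/n\})$ and $\beta+5|\xi|\le(1+5n|\xi|)\max\{\beta,1/n\}$. Hence
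$$\Theta_n(\alpha,\beta+5|\xi|)\ge\frac{\Theta_n(\alpha,\beta)}{1+5n|\xi|}.$$

Let $\deg P\le n$, and let $I$ be the integral of $|P|^p$ over the union in (3.3). Apply Lemma 2.2 to $s\mapsto P(\Phi(\xi+s\omega))$ for each $\xi$. Then apply (2.4) in each $\xi_j$ on a fixed cube centered at $0$, using $1+n|\xi|\le\prod_j(1+n|\xi_j|)$. This gives
$$I\gtrsim\frac\varepsilon n\,\Theta_n(\alpha,\beta)\int_{|\xi|\le\eta}\frac{|P(\Phi(\xi))|^p}{1+n|\xi|}\,d\xi\gtrsim n^{-N}\varepsilon\,\Theta_n(\alpha,\beta)|P(0)|^p.$$
Finally, $\varepsilon\,\Theta_n(\alpha,\beta)=\min\{\varepsilon,\ \sqrt{\delta/(4t)}+1/(4nt)\}$. ∎

### 3.3. Lower bound

Take $z=0$ and write $H=H_n(0)\in[1/n,1]$. The centers of the closed unit balls contained in $D$ form a compact set. Choose a center $c_1$ closest to $0$, and put $\delta=1-|c_1|\ge0$. If $\delta\ge1/2$, then $D$ contains a fixed cube centered at $0$, and (2.2) gives $\lambda_n(D,0)\gtrsim n^{-N}$.

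Otherwise write $c_1=(1-\delta)\nu_1$ and set
$$\mu(t)=\sqrt{2\delta/t}+\frac2{nt}.$$
If $\mu(1)\ge H/2$, then (3.1) and (3.2) finish the proof. If not, choose $t\in(0,1)$ with $\mu(t)=H/2$.

Let $o=-t\nu_1$, let $y$ be a point of $D$ nearest to $o$, and put $\gamma=|y-o|\le t$. Since $|y|\le2$, the point $y$ lies in a closed unit ball contained in $D$. Write its center as $(1-\delta_2)\nu_2$ with $|\nu_2|=1$ and $\delta_2\le\delta$, which is possible by the choice of $c_1$. Put $\varepsilon=|\nu_1-\nu_2|$. By (3.1),
$$\gamma\ge\langle\nu_2,y-o\rangle\ge-\delta_2+t(1-\varepsilon^2/2),$$
so that
$$0\le t-\gamma\le\delta_2+t\varepsilon^2/2.\tag{3.6}$$
In particular $\delta_2\ge-t\varepsilon^2$. By (3.1), $D$ contains both sets in (3.3).

We claim that
$$H\le\sqrt{2(t-\gamma)/t}+\frac2{nt}.$$
If $\gamma\ge t/2$, this follows by testing the definition of $H$ with the open ball of center $o$ and radius $\gamma$. If $\gamma<t/2$, the right side exceeds $1$.

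The claim and (3.6) give $H\le\varepsilon+\mu(t)$, so $\varepsilon\ge H/2$. Now (3.3) yields $\lambda_n(D,0)\gtrsim n^{-N}H$. ∎

## 4. Proof of Theorem 2(a) and (b)

We use the standard rolling disc property. If $g'$ is $L$-Lipschitz and $r\le1/L$, the two discs of radius $r$ tangent to the graph of $g$ at any point lie in its epigraph and hypograph respectively. In particular, both sets are unions of closed discs of radius $r$.

**Part (a).** Given any $r_0>0$, choose $r$ small. By compactness and the rolling disc property, Theorem 1 applies at every $z$ considered in (a). Put $d=\operatorname{dist}(z,\partial D)$. Monotonicity of $\Theta_n$ gives $H_n(z)\ge\Theta_n(d,r)$. If $d\ge r$, both sides equal $1$. If $d<r$, the exterior disc of radius $r$ at a nearest boundary point gives equality. Thus $H_n(z)\approx\sqrt d+1/n$.

**Part (b).** Extend $f$ and $g$ to $x<0$ by their tangent lines at $0$. Since $g'(0)\ge f'(0)$, we have $g\le f$ there. So, near $v=0$,
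$$D=\{y\ge g(x)\}\cup\{y\le f(x)\}.\tag{4.1}$$
Let $L\ge1$ bound $|f'|+|g'|$, $|f''|$ and $|g''|$. Choose $r\le1/L$ so that (4.1) holds within distance $10r$ of $0$, and let $r_0\le r$. Then Theorem 1 applies at every $z=(x_0,y_0)\in D$ with $|z|<r_0$.

By symmetry, assume $\delta:=y_0-g(x_0)\ge0$. Put $w_0=\max\{g(x_0)-f(x_0),0\}$. We claim that
$$H_n(z)\approx\Theta_n(\delta,w_0).\tag{4.2}$$

For the upper bound we may assume $w_0>0$. Let $B$ be the open disc of radius $\gamma=w_0/(4L)\le r$ tangent from below to the graph of $g$ at $(x_0,g(x_0))$. Its points satisfy $y<g(x)$ and $y-f(x)>w_0-2\gamma-2L\gamma\ge0$. So $B$ is disjoint from $D$. Since $\operatorname{dist}(z,B)\le\delta$, the upper bound follows.

For the lower bound, let $B$ be any open disc of radius $\gamma\le r$ disjoint from $D$, and put $h=\operatorname{dist}(z,B)$. We may assume $h<\gamma$. Then $B$ lies within $4r$ of the origin, and hence between the graphs of $f$ and $g$. In particular $\delta\le(1+L)h$.

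Put $s=\gamma/L^2$. The projection of $B$ on the $x$-axis contains a point $x$ that is at distance at least $s$ from both of its ends and satisfies $|x-x_0|\le h+s$. The vertical chord of $B$ over $x$ has length at least $2\sqrt{\gamma s}=2\gamma/L$. Therefore $2\gamma/L\le w_0+L(h+s)$, that is,
$$\gamma\le Lw_0+L^2h.$$
If $w_0\le h$, then $\gamma\lesssim h$ and $\Theta_n(h,\gamma)\gtrsim1$. Otherwise $\gamma\lesssim w_0$ and $\Theta_n(h,\gamma)\gtrsim\Theta_n(\delta,w_0)$. This proves (4.2).

If $x_0\le0$, then $w_0=0$ and $d_+\approx d_-\approx|z|$, so both sides in (b) are $\approx n^{-2}$. If $x_0>0$, then $d_+\approx\delta$ and $d_-\approx\delta+w_0$, because the graphs are Lipschitz. It remains to note that
$$\Theta_n(\delta,w_0)\approx\frac{\sqrt{\delta(\delta+w_0)}+1/n}{\delta+w_0+1/n}.$$
Both sides are $\approx1$ if $w_0\le\max\{\delta,1/n\}$, and both are $\approx(\sqrt{\delta w_0}+1/n)/w_0$ otherwise. ∎

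## 5. Proof of Theorem 2(c)

The idea is that, at distance $R$ from the vertex, a polynomial of degree $n$ behaves like one of degree $n\sqrt R$ on a box of size $R\times w(R)$.

### 5.1. Normalization

Let $z=(x_0,y_0)$. Taking $r_0$ small and $n$ large, we have $z\in K$, $\operatorname{dist}(z,D\setminus K)\gtrsim1$, and
$$R:=\max\{x_0,n^{-2}\}\le a/4.$$
Put
$$W=w(R),\qquad m=n\sqrt R\ge1,\qquad\delta=\min\{g(x_0)-y_0,\ y_0-f(x_0)\}.$$
By (T1), $w(s)\le Aw(t)$ for $s\le t$. Iterating (T2) then gives an integer $k\ge1$, independent of $R$, such that
$$w(x)\lesssim W(1+x/R)^k\quad(0\le x\le a).\tag{5.1}$$
Taking $x=a$ shows that $W\gtrsim R^k$. The mean value theorem on $[x/2,x]$ and (T3) give
$$|F'(x)|+|G'(x)|\lesssim w(x)/x.\tag{5.2}$$

Since $f$ and $g$ are Lipschitz, $\tau\approx R$ and $d_+d_-\approx\delta\,w(x_0)$. In particular $w(\tau)\approx W$. Thus (c) is equivalent to
$$\lambda_n(D,z)\approx\Lambda:=\frac{RW}m\,\rho_m(\delta/W)=n^{-2}\Big(\sqrt{\delta W}+\frac Wm\Big).\tag{5.3}$$
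This equivalence is immediate when $x_0=R$. When $x_0<R$, we have $m=1$ and $\delta\le w(x_0)\lesssim W$, so both expressions are $\approx RW$.

The shear $(x,y)\mapsto(x,y-\varphi(x))$ preserves area and $\delta$, and is bi-Lipschitz on bounded sets. Composition with it or its inverse multiplies degrees by at most a constant. So in proving (5.3) we may assume
$$K=\{0\le x\le a,\ -F(x)\le y\le G(x)\}.$$
After a reflection we may also assume $\delta=G(x_0)-y_0$.

Introduce the variables $X=x/R$ and $Y=y/W$, and put $\tilde F(X)=F(RX)/W$, $\tilde G(X)=G(RX)/W$. By (5.1), (5.2) and (T3), these functions and their first two derivatives are bounded on $[1/2,2]$ by a constant $M\ge2$ independent of $R$. Also $\tilde F(1)+\tilde G(1)=1$.

### 5.2. Lower bound

Let $\deg P\le n$, and put
$$\tilde P(X,Y)=P(RX,WY),\qquad J=\frac1{RW}\int_K|P|^p.$$

**Step 1: a complex bound.** We show that
$$|\tilde P(X,Y)|\le e^{Cm}J^{1/p}\qquad\text{for }X,Y\in\mathbb C,\ \ |X|,|Y|\le2M.\tag{5.4}$$
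One of $F(R)$ and $G(R)$ is at least $W/2$. Suppose it is $G(R)$; in the other case change the sign of $y$ in this step. By (T1), $G(x)\ge\theta x$ on $[R,a]$, where $\theta=W/(2AR)$. Hence $K$ contains the parallelogram
$$\{(R+s+t,\ \theta t):0\le s,t\le a/4\}.$$
Applying (2.2) twice to $Q(s,t)=P(R+s+t,\theta t)$ gives
$$\max_{[0,a/4]^2}|Q|^p\lesssim\frac{n^4}\theta\int_K|P|^p=2Am^4J.$$
The points in (5.4) correspond to $t=2ARY$ and $s=RX-R-t$, so $|s|,|t|\lesssim R$. Applying (2.1) in each variable costs a factor $e^{Cn\sqrt R}=e^{Cm}$. This proves (5.4).

If $x_0<R$, then $m=1$ and $|y_0|\le AW$. We may assume $M\ge A$. Then (5.4) gives $|P(z)|^p\lesssim J$, which is the required bound. So assume $x_0=R$.

**Step 2: reduction of the degree.** By (5.4) and Cauchy's estimate, the homogeneous part of $\tilde P$ of degree $j$ is at most $2^{-j}e^{Cm}J^{1/p}$ in modulus for $|X|,|Y|\le M$. Truncating at a large constant multiple of $m$, we obtain a polynomial $T$ with
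$$\deg T\lesssim m,\qquad|\tilde P-T|\le J^{1/p}\ \text{ on }[-M,M]^2.\tag{5.5}$$

**Step 3: an inscribed parabolic strip.** Let
$$\psi(X)=\tilde G(1)+\tilde G'(1)(X-1)-\tfrac M2(X-1)^2.$$
For a small constant $\eta>0$ and $|X-1|\le\eta$, we have $\psi\le\tilde G$ and $\psi-3/4\ge-\tilde F$. Therefore
$$\Omega=\{|X-1|\le\eta,\ 0\le\psi(X)-Y\le3/4\}$$
lies both in the rescaled copy of $K$ and in $[-M,M]^2$. By (5.5), $\int_\Omega|T|^p\lesssim J$.

The polynomial $T(X,\psi(X)-u)$ has degree $\lesssim m$. The point $z$ corresponds to $X=1$ and $u=\delta/W\le1/2$. Applying (2.2) in both variables on $[1-\eta,1+\eta]\times[0,3/4]$ gives
$$m^{-1}\rho_m(\delta/W)\,|T(1,y_0/W)|^p\lesssim J.$$
By (5.5) and $m^{-1}\rho_m(\delta/W)\le2$, the same bound holds with $P(z)$ in place of $T(1,y_0/W)$. Hence $\lambda_n(D,z)\gtrsim\Lambda$.

### 5.3. Upper bound

Let $S_1$ be the polynomial of Lemma 2.1 with degree parameter $n$, center $x_0$ and $s=k+4$. We have $\rho_n(x_0)\approx R/m$ and $1+X\lesssim1+|x-x_0|/\rho_n(x_0)$. Therefore
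$$\int_0^a|S_1(x)|^p(1+X)^{k+2}dx\lesssim R/m.\tag{5.6}$$
Note also that $\Lambda\gtrsim n^{-2k-3}\gtrsim e^{-n}$, so the error term in Lemma 2.3 is $\lesssim\Lambda$.

If $x_0<R$, take $P(x,y)=S_1(x)$. By (5.1) and (5.6), $\int_K|P|^p\lesssim RW\approx\Lambda$. Then (2.1) and Lemma 2.3 finish the proof.

Now let $x_0=R$. For $0\le x\le a$,
$$G(x)\le G(R)+G'(R)(x-R)+C_1W(X-1)^2(1+X)^k.$$
For $X\ge1/2$ this follows from Taylor's formula, (T3) and (5.1). For $X<1/2$ it holds because the other terms are $O(W)$ and $(X-1)^2\ge1/4$. Consequently the polynomial
$$q(x,y)=\frac{G(R)+G'(R)(x-R)-y}W+C_1(X-1)^2(1+X)^k$$
satisfies
$$0\le q\lesssim(1+X)^{k+2}\ \text{ on }K,\qquad q(z)=\delta/W.$$

To cancel the growth of $q$, we use a polynomial substitute for $1/(1+X)$. Let $\ell=\lceil R^{-1/2}\rceil$ and
$$\sigma(x)=\frac1{1+x/R}\Big(1-\frac{T_\ell(1-2x)}{T_\ell(1+2R)}\Big).$$
This is a polynomial of degree $\ell-1$, since the bracket vanishes at $x=-R$. As $T_\ell(1+2R)\ge1+2\ell^2R\ge3$, we have
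$$2/3\le(1+X)\sigma(x)\le4/3,\qquad0\le x\le1.$$
For a small constant $c_1>0$, the polynomial $u=c_1q\,\sigma^{k+2}$ has degree $\lesssim\ell$, is affine in $y$, and satisfies on $K$
$$0\le u\le1,\qquad|\partial_yu|\approx W^{-1}(1+X)^{-k-2},\qquad u(z)\approx\delta/W.$$

Let $S_2$ be the polynomial of Lemma 2.1 with degree parameter $m$, center $u(z)$ and $s=2$. Put
$$P(x,y)=S_1(x)\,S_2(u(x,y)).$$
Then $P(z)=1$, and $\deg P\lesssim n$ because $m\ell\le2n$. For fixed $x$, substitute $u$ for $y$, and then use (5.6):
$$\int_K|P|^p\lesssim W\int_0^a|S_1(x)|^p(1+X)^{k+2}dx\int_0^1|S_2(u)|^pdu\lesssim\frac{RW}m\,\rho_m(\delta/W)=\Lambda.$$

It remains to control $P$ on all of $D$. There $|q|\lesssim R^{-C}\le\ell^{2C}$, since $W\gtrsim R^k$. Also $|\sigma|\le e^{C\ell}$ by (2.1). Hence $|u|\le e^{C\ell}$, and (2.1) gives $|P|\le e^{Cn+Cm\ell}\le e^{C'n}$ on $D$. Lemma 2.3 now completes the proof of (5.3), and of Theorem 2. ∎

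## 6. Proof of Theorem 3

**Part (a).** After a dilation, $D$ lies in the unit disc and $v=0$. Fix $k$ and apply Lemma 2.3 to the polynomial $S(x)$ of Lemma 2.1 with $m=n$, $t_0=0$ and $s=k+2$. Since $w(x)=O(x^k)$, we obtain
$$\lambda_n(D,0)=O(n^{-2k-2})\qquad\text{for every }k.\tag{6.1}$$

Let $\Delta_0$ be the closed unit disc centered at $(3,0)$, and let $\Delta=L\Delta_0$ with $L\ge2$. Let $n$ be an integer and $\deg P\le2n$. Apply (2.2) and (2.1) to $P(L\,\cdot)$ on a square inside $\Delta_0$. This gives
$$|P(\zeta_1,\zeta_2)|\le C_0^n\|P\|_{L^p(\Delta)}\qquad\text{for complex }|\zeta_1|,|\zeta_2|\le L,$$
where $C_0$ depends only on $p$. On $D$, the homogeneous part of $P$ of degree $j$ is thus at most $C_0^nL^{-j}\|P\|_{L^p(\Delta)}$ in modulus.

Choose $L=\max\{2,C_0\}$. The Taylor polynomial $T$ of $P$ of degree $n$ then satisfies $T(0)=P(0)$ and $|P-T|\le\|P\|_{L^p(\Delta)}$ on $D$. Therefore
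$$\lambda_n(D,0)\lesssim\lambda_{2n}(D\cup\Delta,0).$$
If the supremum in (a) were finite, we would get $\lambda_n(D,0)\le C\lambda_{2n}(D,0)$ for all $n$. Then $\lambda_{2^j}(D,0)\ge C^{-j}\lambda_1(D,0)>0$ for all $j$, contradicting (6.1).

**Part (b).** We need fast decreasing polynomials of the kind studied in [4]. With $U_m$ as in (2.3), define a polynomial $A_n$ of degree $\lesssim n$ by
$$A_n(u^2)=\prod_{j\ge0,\ 4^j\le n}U_{n/4^j}(u)^{2^j}.$$
Then $A_n(0)=1$, and all factors have modulus at most $1$ on $[-1,1]$. If $|u|\le1$ and $4^{j+1}\le n|u|<4^{j+2}$, the $j$-th factor has modulus at most $2^{-2^j}$. Hence
$$|A_n(s^2/n^2)|\le Ce^{-c\sqrt s},\qquad0\le s\le n.$$

Fix a univariate polynomial $T$. Every power $s^j$ with $j\ge2k$ is a monomial in $s^2$ and $s^{2k-1}$. So there is a bivariate polynomial $Z$ with
$$Z(s^2,s^{2k-1})=1-s^{2k}T(s).$$
Put $P_n(x,y)=A_n(x)Z(n^2x,n^{2k-1}y)$. Then $P_n(0)=1$, and $\deg P_n\le Cn$ for large $n$, with $C$ independent of $T$. Substituting $x=s^2/n^2$ and $y=x^{k-1/2}+tx^k$ gives
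$$n^{2k+2}\int_{D_k}P_n^2\le C\int_0^1\!\!\int_0^nZ\big(s^2,\ s^{2k-1}+ts^{2k}/n\big)^2e^{-2c\sqrt s}s^{2k+1}\,ds\,dt.$$
By dominated convergence and monotonicity of $\lambda_n$ in $n$,
$$\limsup_{n\to\infty}n^{2k+2}\lambda_n(D_k,0)\le C\int_0^\infty\big(s^{-2k}-T(s)\big)^2d\mu(s),\tag{6.2}$$
where $d\mu=s^{6k+1}e^{-2c\sqrt s}ds$ and $C$ is independent of $T$.

It is classical that polynomials are dense in $L^2(\nu)$ for every measure $\nu$ on $\mathbb R$ with $\int e^{\epsilon|\xi|}d\nu<\infty$ for some $\epsilon>0$. Substituting $s=\xi^2$ and taking even parts shows that polynomials are dense in $L^2(\mu)$. Since $s^{-2k}\in L^2(\mu)$, the right side of (6.2) can be made arbitrarily small. ∎

## 7. Two consequences

**Nikol'skii inequalities.** Let $D$ be a piecewise $C^{1,1}$ domain whose outward vertices $v$ are all tame, with width functions $w_v$. By (T1), $w_v(\tau)/(n\sqrt\tau)\gtrsim w_v(n^{-2})$ for $\tau\ge n^{-2}$. Minimizing over $z$ in Theorem 2 gives, for large $n$,
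$$\sup_{\deg P\le n}\frac{\|P\|_{L^\infty(D)}^p}{\|P\|_{L^p(D)}^p}\approx n^3+\sum_{v\text{ outward}}\frac{n^2}{w_v(n^{-2})}.$$

**Optimal meshes.** For these domains, and for every compact union of balls of a fixed radius in $\mathbb R^N$, our formulas give $\lambda_{2n}(D,z)\approx\lambda_n(D,z)$ uniformly on $D$. By the criterion in [7, §4], which rests on [1], this property for $p=2$ yields sets $Y_n\subset D$ of $O(n^N)$ points such that $\max_D|P|\le C\max_{Y_n}|P|$ whenever $\deg P\le n$.

## References

1. L. Bos and M. Vianello, *Tchakaloff polynomial meshes*, Ann. Polon. Math. 122 (2019).
2. Z. Ditzian and A. Prymak, *On Nikol'skii inequalities for domains in $\mathbb R^d$*, Constr. Approx. 44 (2016); arXiv:1409.5397.
3. M. Dolbeault and A. Cohen, *Optimal sampling and Christoffel functions on general domains*, Constr. Approx. 56 (2022); arXiv:2010.11040.
4. K. G. Ivanov and V. Totik, *Fast decreasing polynomials*, Constr. Approx. 6 (1990).
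5. A. Kroó, *Christoffel functions on convex and starlike domains in $\mathbb R^d$*, J. Math. Anal. Appl. 421 (2015).
6. P. Nevai, *Orthogonal Polynomials*, Mem. Amer. Math. Soc. 18, no. 213 (1979).
7. A. Prymak, *Geometric computation of Christoffel functions on planar convex domains*, J. Approx. Theory 268 (2021); arXiv:2003.12833.
8. A. Prymak and O. Usoltseva, *Christoffel function on planar domains with piecewise smooth boundary*, Acta Math. Hungar. 158 (2019); arXiv:1809.09205.
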